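\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
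\DeclareMathOperator{\eu}{eu}

\begin{document}

\title[Tensor products of non-generic representations]{Tensor products of non-generic representations of quantum groups at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose tensor products of representations of a quantized enveloping algebra at a root of 1 without assuming that their central characters are generic. The central characters determine a tuple in the corresponding algebraic group. If the tuple centralizes no non-zero nilpotent element, the product is projective. If its centralizer is finite and the order of the root of 1 is good, the product is a rational multiple of the regular representation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The irreducible representations of a quantized enveloping algebra at a root of 1 are organized by conjugacy classes \cite{DK,DKP}. Let $G$ be a simply connected simple complex group of rank $n$, with Lie algebra $\g$ and $N$ positive roots. Let $U$ be its simply connected De Concini--Kac algebra at a primitive root $\e$ of 1 of odd order $\ell>1$, prime to 3 in type $G_2$. Then $U$ is free of rank $\ell^{\dim\g}$ over a central Hopf subalgebra $Z_0=\C[H]$, where $H$ is the Poisson dual group, and there is an \'etale map $\rho:H\to G$. We write $U_x$ for the fiber of $U$ at $x\in H$. The fiber $\uu=U_1$ is the small quantum group.

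The tensor product of a $U_x$-module and a $U_y$-module is a $U_{xy}$-module. De Concini, Procesi, Reshetikhin and Rosso \cite[\S7.3]{DPRR} decomposed it for generic $x,y$. In that case all irreducible modules involved have the maximal dimension $\ell^N$, and a product of two of them contains each irreducible $U_{xy}$-module as a summand $\ell^{N-n}$ times. Their trace method also yields the composition factors of any product of two irreducible modules of maximal dimension. It does not yield the module structure when $U_{xy}$ is not semisimple, and it does not give the product of two smaller irreducible modules.

Here we allow arbitrary modules and any number of factors. For $\x=(x_1,\dots,x_k)\in H^k$ put
\[
z=x_1\cdots x_k,\qquad g_j=\rho(x_1\cdots x_j),\qquad
\z(\x)=\{\xi\in\g:\ \mathrm{Ad}(g_j)\xi=\xi\ \text{ for all }j\}.
\]
Let $V_j$ be any finite dimensional $U_{x_j}$-module.

\begin{thmA}
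If $\z(\x)$ contains no non-zero nilpotent element, then $V_1\otimes\dots\otimes V_k$ is a projective $U_z$-module.
\end{thmA}

We call $\ell$ \emph{good} if it is prime to the bad primes of $G$. This is no further restriction for the classical types or for $G_2$. It excludes multiples of 3 for $F_4,E_6,E_7,E_8$ and multiples of 5 for $E_8$. Write $\mathsf P(L)$ for the projective cover of an irreducible $U_z$-module $L$.

\begin{thmB}
If $\ell$ is good and $\z(\x)=0$, then
\begin{equation}\tag{$*$}\label{main}
V_1\otimes\dots\otimes V_k\simeq\bigoplus_L\mathsf P(L)^{\oplus m_L},\qquad
m_L=\frac{\dim V_1\cdots\dim V_k\,\dim L}{\ell^{\dim\g}},
\end{equation}
where $L$ runs over the irreducible $U_z$-modules. In particular, if $z=1$ the product is a free $\uu$-module, and $\ell^{\dim\g}$ divides $\dim V_1\cdots\dim V_k$.
\end{thmB}

Thus the product depends only on the dimensions of the factors. The condition $\z(\x)=0$ holds, for instance, when the $g_j$ lie in no common proper parabolic subgroup. It can be met with the $\rho(x_j)$ in any prescribed non-central classes once $k\ge\dim\g$, since such a class generates $G$ and each new factor can be chosen to shrink the centralizer. Corollary \ref{limit} extends the theorem to certain limits of these tuples.

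For the modules considered in \cite{DPRR} we find exactly when \eqref{main} holds over a non-central class, for all $\ell$.

\begin{thmC}
Let $V,V'$ be irreducible modules of dimension $\ell^N$ over $U_x$ and $U_y$, with $\rho(xy)$ not central. Then \eqref{main} holds for $V\otimes V'$, with $m_L=\ell^{-n}\dim L$, if and only if $V\otimes V'$ is a projective $U_{xy}$-module.
\end{thmC}

When $U_{xy}$ is semisimple this is the theorem of \cite{DPRR}, with a different proof. We do not decompose products which are not projective, and we do not know whether Theorem B holds for bad $\ell$; see \S\ref{open}.

Non-semisimple tensor products have been computed for restricted and unrolled quantum groups of small rank, see for example \cite{CGP,Ha}. The Azumaya property of quantum character varieties is studied in \cite{GJS}. We are not aware of an earlier form of \eqref{main} at non-generic points in arbitrary rank. Theorem A is the analogue of a consequence of the theory of support varieties for restricted Lie algebras \cite{FP,Pr}, and its proof uses $U$ as a smooth deformation of $\uu$, as in \cite{NP}. Our sheaves on the flag variety are variants of those of \cite{BK,Ta}, which follow \cite{BMR}, but we use no derived equivalence and allow $\ell$ to be smaller than the Coxeter number.

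In section 1 we recall the structure of $U$ and deform modules along symplectic leaves. In section 2 we study a sheaf of algebras on the product of $H$ with the flag variety. Section 3 contains the two main tools, a localization theorem and a vanishing theorem for its Grothendieck groups. The three theorems are proved in section 4.

\section{Quantized enveloping algebras at roots of 1}

\subsection{Notation}
Fix opposite Borel subgroups $B^\pm$ meeting in a torus $T$. Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $W$ the Weyl group, $Q\subset\Lambda$ the root and weight lattices, and $\delta$ the half sum of the positive roots. Short roots have square length 2. The algebra $U$ has generators $E_i,F_i,K_\mu$ ($\mu\in\Lambda$), with $K_\mu E_i=\e^{(\mu,\alpha_i)}E_iK_\mu$ and
\[
\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i .
\]
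It is the specialization at $\hbar=q-\e=0$ of a flat Hopf algebra over the local ring $\C[q]_{(\hbar)}$. Let $U^+$ and $U^0$ be generated by the $E_i$ and by the $K_\mu$, and put $U^{\ge}=U^0U^+$. For $\nu\in Q$, $\C_\nu$ is the character of $U^\ge$ with $K_\mu\mapsto\e^{(\mu,\nu)}$.

Modules over the algebras $U_x$ are finite dimensional unless stated otherwise. Tensoring with such a module, on either side, has exact adjoints given by its duals. Hence it preserves projective modules.

\subsection{The dual group}\label{facts}
We use the following results of \cite{DK,DKP,DP}; see also \cite[\S\S6.2, 6.3, 7.3]{DPRR}.

(a) The algebra $Z_0$ is generated by the $E_\alpha^\ell,F_\alpha^\ell,K_\mu^\ell$. The group $H$ consists of the pairs $x=(x_+,x_-)\in B^+\times B^-$ whose images in $T$ are inverse to each other. The map $\rho(x)=x_+x_-^{-1}$ is a finite \'etale covering of $B^+B^-$. The $E_\alpha^\ell$ and $K_\mu^\ell$ generate the functions of $x_-$. All $E^\ell_\alpha$ vanish exactly when $x_-\in T$, and those with $\alpha\ne\alpha_i$ vanish exactly when $x_-$ lies in the product of $T$ and the root subgroup of $-\alpha_i$. The same holds for the $F_\alpha^\ell$ and $x_+$.

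(b) For $f\in Z_0$ with lift $\tilde f$, the operator $D_f=\hbar^{-1}[\tilde f,-]$ specializes to a derivation of $U$ preserving $Z_0$. This makes $H$ a Poisson group. Its cotangent Lie algebra $T_1^*H$ is identified with $\g$, the differentials of $E_\alpha^\ell,F^\ell_\alpha$ being root vectors for $\alpha,-\alpha$. Let $\xi^R$ be the right invariant 1-form with value $\xi\in\g$. Its Hamiltonian vector field $\xi_H$ corresponds under $\rho$ to the conjugation action of $\xi$. So the symplectic leaves are the components of the preimages of conjugacy classes. Also $\{E_i^\ell,F_i^\ell\}$ is a non-zero multiple of $K_{\alpha_i}^\ell-K_{-\alpha_i}^\ell$.

(c) The center $Z$ of $U$ is free of rank $\ell^n$ over $Z_0$. The irreducible modules of maximal dimension $\ell^N$ correspond to the points of the open subset of $\Spec Z$ where $U$ is Azumaya. If $\rho(x)$ is regular semisimple, $U_x$ is a product of $\ell^n$ matrix algebras of size $\ell^N$.

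(d) The algebra $U$ is noetherian of finite global dimension (see also \cite{BG}).

Note that $\rho(p)^{-1}\rho(px)=p_-\rho(x)p_-^{-1}$. Hence, with $g_0=1$,
\begin{equation}\label{conj}
g_{j-1}^{-1}g_j\ \text{ is conjugate to }\ \rho(x_j).
\end{equation}

\begin{lemma}\label{diff}
Let $Y_j$ be the leaf through $x_j$. Identify the cotangent spaces of $H$ with $\g$ by right translation. Then the image of the differential at $\x$ of the multiplication $Y_1\times\dots\times Y_k\to H$ has annihilator $\z(\x)$.
\end{lemma}

\begin{proof}
Let $p_j:H^k\to H$ be the product of the first $j$ coordinates, a Poisson map. An element $\xi$ annihilates the image if and only if the Hamiltonian vector $v$ of $p_k^*\xi^R$ at $\x$ is zero. By right invariance, $p_k^*\xi^R-p_j^*\xi^R$ involves only differentials of the last $k-j$ coordinates. So $dp_j(v)$ is the value of $\xi_H$ at $p_j(\x)$. Since $(p_1,\dots,p_k)$ is an automorphism of the variety $H^k$, we have $v=0$ exactly when $\xi$ is fixed by every $g_j$.
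\end{proof}

\subsection{Families of representations}\label{fam}
A \emph{family over} a morphism $p:S\to H$ is a vector bundle on $S$ with an $\mathcal O_S$-linear action of $U$ in which $Z_0$ acts through $p^*$. The tensor product of families over $p$ and $p'$ is a family over $pp'$. We need three standard remarks.

First, suppose that some vector fields on a smooth variety lift to derivations of a vector bundle of algebras. Along a path tangent to them, the derivations give a connection for which multiplication is horizontal. So parallel transport identifies the fibers as algebras \cite{DL,BGo}. It respects any grading which the derivations preserve.

Second, suppose that the radicals of the fibers of a bundle of algebras on a smooth variety have constant dimension. They are the kernels of the trace form, so they form a subbundle. The quotient is separable, that is, \'etale locally a product of matrix algebras. Hence every irreducible module of a fiber extends to an \'etale neighborhood. By (b) and the first remark, every irreducible $U_x$-module extends to a family over an \'etale neighborhood of $x$ in its leaf.

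Third, a projective $U_z$-module has no self-extensions, so it is rigid. In a family over the constant map $z$, the fibers near a projective fiber are isomorphic to it.

\begin{lemma}\label{smooth}
Let $\M$ be a family over $p:S\to H$. If $p(s)=1$ and $p$ is smooth at $s$, then the fiber $M$ at $s$ is a projective $\uu$-module.
\end{lemma}

\begin{proof}
After passing to a locally closed subvariety through $s$, we may assume that $S$ is affine, $p$ is \'etale and $p^{-1}(1)=\{s\}$. Then $\M$ is flat over $Z_0$, so for every right $\uu$-module $E$
\begin{equation}\label{tor}
\Tor_i^U(E,\M)=\Tor_i^{\uu}(E,M).
\end{equation}
By (d), $M$ has finite projective dimension. The finite dimensional Hopf algebra $\uu$ is self-injective, so $M$ is projective.
\end{proof}

\section{The quantized flag variety}

\subsection{The coordinate ring}
Let $\dot U$ be Lusztig's divided power algebra at $\e$. We consider its modules of type 1 with weights in $Q$. The algebra $U$ acts on them through $\uu$. For $\lambda\in Q$, let $R(\lambda)$ be the space of matrix coefficients $r$ of finite dimensional such modules which satisfy
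\begin{equation}\label{equiv}
r(bh)=(-\lambda)(b)\,r(h)\qquad(b\in\dot U^{\ge},\ h\in\dot U).
\end{equation}
Here $-\lambda$ is viewed as a character of the positive Borel part $\dot U^\ge$. Under right translation $R=\bigoplus R(\lambda)$ is a module algebra.

We recall the following from \cite{APW,DL,Lu}. The space $R(\lambda)$ is zero unless $\lambda$ is dominant. In that case it is dual to the Weyl module of highest weight $\lambda$, and its character is given by Weyl's formula. The module algebra $R$ lifts flatly to $\C[q]_{(\hbar)}$. The quantum Frobenius map embeds the classical ring $R^{cl}=\bigoplus_{\mu\in Q} R^{cl}(\mu)$ in the center of $R$, with $R^{cl}(\mu)\subset R(\ell\mu)$. On $R^{cl}$ the algebra $U$ acts by the counit, and $E_\alpha^{(\ell)},F_\alpha^{(\ell)}$ act as root vectors of $\g$.

The ring $R^{cl}$ is a multihomogeneous coordinate ring of the variety $\B$ of Borel subgroups. Evaluation at $1\in\dot U$ corresponds to the point $B^+$. For $\nu\in Q$ let $\R_\nu$ be the sheaf on $\B$ associated with $\bigoplus_\mu R(\nu+\ell\mu)$. Then $\R=\bigoplus\R_\nu$ is a sheaf of graded $\uu$-module algebras. We have $\R_{\nu+\ell\mu}=\R_\nu\otimes\mathcal L_\mu$, where the line bundle $\mathcal L_\mu$ is ample for $\mu$ dominant and regular. The next lemma is known (cf. \cite{BK,Ta}); we recall the argument.

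\begin{lemma}\label{R}
The sheaf $\R_\nu$ is locally free of rank $\ell^N$, and $H^0(\B,\R_\nu)=R(\nu)$. Its fiber $\mathsf R_\nu$ at $B^+$ is the space of functionals on $\uu$ which transform by $\C_{-\nu}$ under left multiplication by $U^\ge$.
\end{lemma}

\begin{proof}
Let $\sigma_\lambda\in R(\lambda)$ be the lowest weight vector with $\sigma_\lambda(1)=1$. The sections of $\R_\nu$ on the open cell around $B^+$ are the fractions $r\sigma_{\ell\mu}^{-1}$. In any fixed depth, Weyl modules with large highest weight agree with Verma modules. So these fractions are all the finite sums of weight vectors in $\dot U^*$ which satisfy \eqref{equiv} for $\nu$. They form a dual Verma module, identified by restriction with the graded dual of $\dot U^-$. By the PBW basis it is free of rank $\ell^N$ over the functions on the cell, and passing to the fiber at $B^+$ is restriction to $\uu$.

For $r_0\in R^{cl}$ we have $E_i^{(\ell)}(r_0r)=(E_i^{(\ell)}r_0)r+r_0E_i^{(\ell)}r$, and likewise for $F_i^{(\ell)}$. The exponentials of these locally nilpotent operators therefore lift the simple root subgroups and their opposites to $\R_\nu$. These subgroups generate $G$, so $\R_\nu$ is locally free everywhere. The same rule shows that $H^0(\B,\R_\nu)$ is a finite dimensional submodule of the dual Verma module. The largest such submodule is $R(\nu)$, and it consists of global sections.
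\end{proof}

\subsection{The smash product}
Let $\A=\R\#U$, with product $(r\otimes a)(r'\otimes a')=\sum r(a_{(1)}r')\otimes a_{(2)}a'$. The subalgebras $Z_0$ and $R^{cl}$ are central in $R\#U$. So $\A=\bigoplus_{\nu\in Q}\A_\nu$ is a sheaf of graded algebras on $H\times\B$, with locally free components. For a graded module $\F$, the \emph{shift} $\F(\nu)$ has components $\F(\nu)_\mu=\F_{\nu+\mu}$.

\begin{lemma}\label{hom}
Let $\g$ act diagonally on $H\times\B$, by the fields $\xi_H$ on the first factor. Each of these vector fields lifts to a derivation of $\A$ of degree $0$. Every point of $H\times\B$ is joined by a path tangent to them to a point of $H\times\{B^+\}$.
\end{lemma}

\begin{proof}
For $f\in Z_0$, the formula $D_f=\hbar^{-1}[\tilde f,-]$ defines a derivation of $R\#U$. For $r\in R^{cl}$ let $\partial_fr$ be the specialization of $\hbar^{-1}(\tilde f-\varepsilon(\tilde f))\tilde r$, where $\varepsilon$ is the counit. As $U$ acts on $R^{cl}$ and $Z_0$ acts on $R$ by the counit, $\partial_f$ is independent of the lifts and depends only on $df$ at $1$. For $f=E_\alpha^\ell$ or $F_\alpha^\ell$ it is a non-zero multiple of the corresponding divided power, and for $f=K_\mu^\ell$ it is an element of the Cartan subalgebra. Moreover $[\partial_f,\partial_{f'}]=\partial_{\{f,f'\}}$. So $\partial$ is an isomorphism of Lie algebras $T_1^*H\to\g$. It differs from the one in (b) by an automorphism preserving each root space, that is, by an element of $T$. We absorb this in the identification of $\B$.

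In the smash product, $[\tilde f,\tilde r]=\sum\big((\tilde f_{(1)}-\varepsilon(\tilde f_{(1)}))\tilde r\big)\tilde f_{(2)}$. It follows that
\[
D_f(r)=\sum(\partial_{f_{(1)}}r)\,f_{(2)}\qquad(r\in R^{cl}).
\]
Thus, over $x\in H$, the derivation $D_f$ acts on $\B$ by the right translate of $df_x$ to $1$. If $\xi^R=\sum a_i\,df_i$ with $a_i,f_i\in Z_0$, then $\sum a_iD_{f_i}$ is the required lift.

Given $(x,B)$, the set $\Omega$ of $g\in G$ with $g\rho(x)g^{-1}\in B^+B^-$ is Zariski open, hence connected. Paths in $\Omega$ starting at $1$ lift through $\rho$. So we need only $g\in\Omega$ with $gBg^{-1}=B^+$, and for this it suffices that every $h\in G$ have a $B^+$-conjugate in $B^+B^-$. For $b\in B^+$, the condition $bhb^{-1}\in B^+B^-$ means that $b^{-1}B^-$ lies in the translate by $h^{-1}$ of the open cell of $G/B^-$. This holds for generic $b$.
\end{proof}

Let $U_x^\ge$ be the image of $U^\ge$ in $U_x$. It has dimension $\ell^{N+n}$ and depends only on $x_-$.

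\begin{lemma}\label{morita}
The fiber of $\A$ at $(x,B^+)$ has an invertible element in each degree. Its graded modules form a category equivalent to that of $U_x^\ge$-modules, and the shift by $\nu$ corresponds to $\C_{-\nu}\otimes-$. The equivalence divides the dimension of the degree $0$ component by $\ell^N$.
\end{lemma}

\begin{proof}
Let $\sigma_\nu\in\mathsf R_\nu$ be the lowest weight vector with $\sigma_\nu(1)=1$. Then $\sigma_\nu\sigma_{-\nu}=1$. So graded modules are equivalent to modules over $A=\mathsf R_0\#U_x$.

Let $I\subset\mathsf R_0$ be the kernel of evaluation at $1$. It is stable under $U^\ge$, so $A/IA=U_x$ is a $(U_x^\ge,A)$-bimodule. It is free of rank $\ell^N$ over $U_x^\ge$. The element $r\otimes a$ acts by $b\mapsto\sum r(b_{(1)})b_{(2)}a$. Suppose that $\sum r_i\otimes a_i$ acts as zero. For $h\in U$, apply it to $h_{(1)}$, multiply on the left by the inverse antipode of $h_{(2)}$, and sum. We get $\sum r_i(h)a_i=0$ for all $h$, so the element is zero. Thus $A^{op}$ embeds in $\End_{U_x^\ge}(U_x)$. Both have dimension $\ell^{3N+n}$, so they are equal.

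Hence $\F\mapsto\F_0/I\F_0$ is a Morita equivalence, which divides dimensions by $\ell^N$. Finally $\mathsf R_\nu/I\mathsf R_\nu=\C_{-\nu}$, and the action map $\mathsf R_\nu\otimes\F_0\to\F_\nu$ induces an isomorphism $\C_{-\nu}\otimes\F_0/I\F_0\to\F_\nu/I\F_\nu$.
\end{proof}

\subsection{Twists of representations of the Borel subalgebra}
The following lemma belongs to the theory of quantum Schubert cells of \cite{DL,DP2}. We give a proof valid for all our $\ell$, using Feigin's homomorphism as in \cite{Be}.

\begin{lemma}\label{twist}
The functors $\C_\nu\otimes-$, $\nu\in Q$, permute the irreducible $U_x^\ge$-modules transitively. If $x_-\in B^+wB^+$ and $\nu\in(1-w)\Lambda$, then $\C_\nu\otimes-$ fixes each of them.
\end{lemma}

\begin{proof}
If $L,L'$ are irreducible, then $L'$ is a quotient of $(L'\otimes L^*)\otimes L$. The module $L'\otimes L^*$ is a $U_1^\ge$-module, so its composition factors are characters $\C_\nu$. This proves transitivity. Hence all irreducible $U_x^\ge$-modules have the same stabilizer $\Gamma\subset Q$.

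Tensoring on the right with characters of $U^\ge$ shows that $\Gamma$ depends only on the point $x_-B^+=\rho(x)^{-1}B^+$ of the open cell of $G/B^+$. By Lemmas \ref{hom} and \ref{morita} and parallel transport, it is locally constant along $B^+$-orbits. An orbit meets the open cell in an irreducible set. So $\Gamma$ depends only on $w$, and it suffices to treat one module for each $w$.

Let $w=s_{i_1}\cdots s_{i_l}$ be reduced and put $\beta_j=\alpha_{i_j}$. Choose an irreducible $U^\ge$-module $L_j$ on which $E_{i_j}$ is invertible and the other $E_i$ vanish. By (a) its central character lies in $B^+s_{i_j}B^+$. So that of $L_1\otimes\dots\otimes L_l$ lies in $B^+wB^+$. On this product $E_i$ acts as $\sum_{i_j=i}y_j$, where
\[
y_j=K_{\beta_j}\otimes\dots\otimes K_{\beta_j}\otimes E_{i_j}\otimes1\otimes\dots\otimes1,\qquad
y_hy_j=\e^{(\beta_h,\beta_j)}y_jy_h\quad(j<h).
\]
The $y_j$ are invertible.

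Drinfeld's pairing identifies $U^+$ with the graded dual of $\dot U^-$, and the coproduct with the dual of the product (\cite{DL}, \cite[\S6.4]{DPRR}). Consequently $a\in U^+$ acts as
\[
\sum_m\kappa_m\,\langle F_{i_1}^{(m_1)}\cdots F_{i_l}^{(m_l)},a\rangle\,y_1^{m_1}\cdots y_l^{m_l},
\]
with non-zero constants $\kappa_m$ independent of $a$.

Let $\lambda\in\Lambda$ be dominant. Put $\lambda_j=s_{i_j}\cdots s_{i_l}\lambda$ and $\lambda_{l+1}=\lambda$, and write $\lambda_{j+1}-\lambda_j=n_j\beta_j$. Choose $a$ so that $\langle F,a\rangle$ is the coefficient of the extremal vector $v_{w\lambda}$ in $Fv_\lambda$, computed in the Weyl module. For $F=F_{i_1}^{(m_1)}\cdots F_{i_l}^{(m_l)}$ this coefficient is non-zero exactly when $m_j=n_j$ for all $j$. Indeed, if it is non-zero, then $F_{i_2}^{(m_2)}\cdots F_{i_l}^{(m_l)}v_\lambda$ has weight $\lambda_1+m_1\beta_1$. For generic $q$ this vector lies in the Demazure module with lowest weight $\lambda_2$, which gives $m_1\ge n_1$. The $\beta_1$-string of weights through $\lambda_1$ ends at $\lambda_2$, which gives $m_1\le n_1$. Now continue by induction.

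So $a$ acts as a non-zero multiple of $y=y_1^{n_1}\cdots y_l^{n_l}$. Since $(\lambda_j+\lambda_{j+1},\beta_j)=0$,
\[
\sum_{h>j}n_h(\beta_h,\beta_j)-\sum_{h<j}n_h(\beta_h,\beta_j)=(\lambda+w\lambda,\beta_j).
\]
Therefore $yy_j=\e^{(\lambda+w\lambda,\beta_j)}y_jy$. It follows that $aK_{-\lambda-w\lambda}\in U^\ge$ acts invertibly and commutes with the action of every $E_i$. It has weight $\nu=\lambda-w\lambda$. On any composition factor $L$ it gives an isomorphism $L\otimes\C_\nu\to L$. Also $L\otimes\C_\nu\simeq\C_\nu\otimes L$, by means of $K_\nu$. So $\nu\in\Gamma$, and such elements generate $(1-w)\Lambda$.
\end{proof}

\begin{proposition}\label{fibers}
Consider the fiber of $\A$ at any point $(x,B)$.
\begin{enumerate}
\item It has an invertible element in each degree, and the shifts permute its irreducible graded modules transitively.
\item If $B$ and its translate by $\rho(x)^{-1}$ are in relative position $w$, the shifts by $(1-w)\Lambda$ fix each irreducible graded module.
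\item If $\rho(x)\in B$, the fiber of $\A_0$ has $\ell^n$ irreducible modules, each of dimension $\ell^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{hom} we may assume $B=B^+$. Then (1) and (2) follow from Lemmas \ref{morita} and \ref{twist}. In (3) we have $x_-\in T$, so $U_x^\ge$ has $\ell^n$ irreducible modules, all of dimension one.
\end{proof}

By (1), $\F\mapsto\F_0$ is an equivalence from graded $\A$-modules to $\A_0$-modules. By (3) and \S\ref{fam}, the restriction of $\A_0$ to the smooth variety
\[
\tilde H=\{(x,B):\rho(x)\in B\}
\]
has a separable quotient $\D$, whose fibers are the semisimple quotients of the fibers of $\A_0$. The natural map $\tilde H\to T$, which takes the image of $\rho(x)$ in $B/[B,B]$, is smooth.

\section{Localization and vanishing}

\subsection{The localization theorem}
Let $S$ be an affine variety and $p:S\to H$ a morphism. Pull $\A$ back to $S\times\B$, keeping its name, and consider its graded modules with coherent components. For a closed subset $\Theta\subset S\times\B$, let $K(p,\Theta)$ be the complexified Grothendieck group of those supported on $\Theta$.

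The group algebra $\C[Q]$ acts on $K(p,\Theta)$ by shifts. The shift $e^{\ell\mu}$ is tensor product with $\mathcal L_\mu$. So the $(N+1)$-st power of the ideal generated by the $e^{\ell\mu}-1$ acts as zero, as it does in the $K$-ring of $\B$. We obtain a decomposition into generalized eigenspaces
\[
K(p,\Theta)=\bigoplus_tK(p,\Theta)_t,
\]
indexed by the characters $t:Q\to\C^*$ with $t^\ell=1$.

For a set $J$ of simple roots let $W_J\subset W$ be the subgroup generated by their reflections. Let $P_J(B)\supset B$ be the parabolic subgroup of type $J$, and put
\[
\Sigma_J(p)=\{(s,B):\rho(p(s))\in P_J(B)\}.
\]
We say that $t$ is \emph{adapted to} $J$ if $t$ is non-trivial on $(1-w)\Lambda$ for every $w\notin W_J$. The next statement is modelled on the concentration theorem of equivariant $K$-theory \cite{Th}.

\begin{theorem}\label{loc}
If $t$ is adapted to $J$, then $K(p,\Theta\cap\Sigma_J(p))_t\to K(p,\Theta)_t$ is surjective.
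\end{theorem}

\begin{proof}
The group $K(p,\Theta)$ is spanned by classes of modules $\F$ which are sheaves on integral closed subvarieties $\Theta'\subset\Theta$. We show by induction on $\dim\Theta'$ that the component $[\F]_t$ is in the image. We may assume $\Theta'\not\subset\Sigma_J(p)$. On a dense open subset of $\Theta'$, the relative position in Proposition \ref{fibers}(2) is then a constant $w\notin W_J$. Choose $\nu\in(1-w)\Lambda$ with $t(\nu)\ne1$.

At the closed points of this open set, the fibers of $\F_0$ and $\F_\nu$ have the same composition factors over $\A_0$. So local sections of $\A_0$ have the same traces on $\F_0$ and $\F_\nu$ at the generic point of $\Theta'$. As the characteristic is zero, $\F$ and $\F(\nu)$ have the same composition factors there. By the localization sequence for Grothendieck groups, $(e^\nu-1)[\F]$ is a combination of classes supported on proper closed subsets of $\Theta'$. Since $e^\nu-1$ is invertible on $t$-components, the induction hypothesis applies.
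\end{proof}

\begin{lemma}\label{good}
If $\ell$ is good and $t\ne1$, then some $W$-conjugate of $t$ is adapted to a proper subset $J$ of the simple roots.
\end{lemma}

\begin{proof}
Let $\Psi$ be the closed subsystem of roots on which $t$ is trivial. The torsion of $Q/\mathbb Z\Psi$ involves only bad primes \cite[I.4]{SS}, and $t$ is a non-trivial character of this group of order dividing $\ell$. So $\Psi$ has rank less than $n$. After conjugation it lies in the span of a proper subset $J$.

Extend $t$ to $\Lambda$, obtaining a point $\tilde t\in T$. Then $t$ is trivial on $(1-w)\Lambda$ exactly when $w$ fixes $\tilde t$. Since $G$ is simply connected, Steinberg's theorem says that the stabilizer of $\tilde t$ is generated by the reflections in $\Psi$ \cite[II.3, II.4]{SS}. So it lies in $W_J$.
\end{proof}

\subsection{The vanishing theorem}
Now assume that $p$ is \'etale and $p^{-1}(1)=\{s\}$. For a graded module $\F$ as above, the sheaves $\Tor_i^U(\C,\F_0)$ are coherent on $\{s\}\times\B$ and vanish for large $i$. Put
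\[
\eu(\F)=\sum_i(-1)^i\chi\big(\B,\Tor_i^U(\C,\F_0)\big),
\]
where $\chi$ is the Euler characteristic of sheaf cohomology. This is additive in $\F$.

\begin{theorem}\label{van}
Let $c$ be a non-zero element of $\C[G]^G=\C[T]^W$. If $c\circ\rho\circ p$ vanishes on the support of $\F$, then $\eu(\F)=0$.
\end{theorem}

\begin{proof}
Replace $S$ by the spectrum of its local ring at $s$. All closed points of $S\times\B$ then have the form $(s,B)$.

We first show that the stalks of $\A_0$ at these points have finite global dimension. They are finite over local rings, so it suffices to consider irreducible modules. Since $\A_0$ is flat over $U$ on either side, the module $\A_0\otimes_U\C$ has finite projective dimension. It is the vector bundle $\R_0$ on $\{s\}\times\B$. Dividing by a regular system of parameters of $\B$ at $B$, we see that its fiber has finite projective dimension too. This fiber has dimension $\ell^N$, so it is irreducible by Proposition \ref{fibers}(3). All other irreducible modules are its shifts, which proves the claim.

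The right module $\E=\C\otimes_U\A_0$ is likewise a vector bundle of rank $\ell^N$ on $\{s\}\times\B$. Its fibers are irreducible, so it is a $\D$-module. By flatness,
\[
\Tor_i^U(\C,\F_0)=\Tor_i^{\A_0}(\E,\F_0).
\]

Choose an irreducible closed curve $C\subset T$, smooth at $1$, on which $c$ is not identically zero. Let $\theta$ be a local parameter of $C$ at $1$. Let $X\subset S\times\B$ be the preimage of $\tilde H\times_TC$, and let $\D_C$ be the pull-back of $\D$ to $X$. Since $\tilde H\to T$ is smooth, $X$ is regular and $\theta=0$ is a regular divisor containing $\{s\}\times\B$. So the separable algebras $\D_C$ and $\D_1=\D_C/\theta\D_C$ have stalks of finite global dimension, and $\E$ is a $\D_1$-module.

For a coherent $\D_C$-module $\G$ put $\eu'(\G)=\sum_i(-1)^i\chi(\B,\Tor_i^{\D_C}(\E,\G))$. The change of rings spectral sequence gives
\[
\eu(\F)=\sum_j(-1)^j\eu'(\G_j),\qquad\G_j=\Tor_j^{\A_0}(\D_C,\F_0).
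\]
The sum is finite by the first step. On $X$ the function $c$ is a unit times a power of $\theta$, so each $\G_j$ is killed by a power of $\theta$. It remains to show that $\eu'(\G)=0$ when $\theta\G=0$. In this case $\Tor_0^{\D_C}(\D_1,\G)$ and $\Tor_1^{\D_C}(\D_1,\G)$ are both isomorphic to $\G$, and the higher ones vanish. In the change of rings from $\D_C$ to $\D_1$, the finite sum $\sum_i(-1)^i\chi(\B,\Tor_i^{\D_1}(\E,\G))$ therefore occurs twice, with opposite signs.
\end{proof}

\section{Clebsch--Gordan decompositions for non-generic representations}

Put $M=V_1\otimes\dots\otimes V_k$. For Theorems A and B we make two reductions. First, $M$ is filtered by products of irreducible modules, and the filtration splits if these are projective. So we may assume that the $V_j$ are irreducible. Second, for an irreducible $U_z$-module $L$ and the appropriate dual $L^\vee$,
\[
\Ext^i_{U_z}(M,L)=\Ext^i_{\uu}(M\otimes L^\vee,\C).
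\]
Appending $z^{-1}$ to $\x$ does not change $\z(\x)$. When $M$ is projective, $\dim\Hom(M,L)$ is the multiplicity of $\mathsf P(L)$. So we may assume that $z=1$.

By \S\ref{fam} the $V_j$ extend to families $\V_j$ over \'etale neighborhoods of the $x_j$ in their leaves $Y_j$.

\subsection{Projectivity}

\begin{proof}[Proof of Theorem A]
Fix $\nu\in Q$ and $B\in\B$. The fiber $\R_\nu|_B$ is an irreducible module for $\D$ at $(1,B)$. So it extends to a family of $U$-modules over an \'etale neighborhood of $1$ in $\rho^{-1}(B)$. The isomorphism $d\rho:T_1H\to\g$ is $\g$-equivariant, hence is given by a multiple of the Killing form. So the annihilator of $T_1\rho^{-1}(B)$ is the nilradical $\mathfrak n$ of the Lie algebra of $B$.

By Lemma \ref{diff}, the image of the differential of the multiplication
\[
\rho^{-1}(B)\times Y_1\times\dots\times Y_k\to H
\]
at $(1,\x)$ has annihilator $\mathfrak n\cap\z(\x)=0$. By Lemma \ref{smooth}, $\R_\nu|_B\otimes M$ is a projective $\uu$-module.

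Thus the vector bundle $\R_\nu\otimes M$ has projective fibers. On an affine open set $\Omega$ its sections are then projective over $\uu\otimes\mathcal O(\Omega)$, hence over $\uu$. Take $\nu\in\ell Q$ dominant and so large that $\R_\nu$ has no higher cohomology. A \v Cech complex gives a finite exact sequence
\[
0\to R(\nu)\otimes M\to C^0\to\dots\to C^m\to0
\]
with each $C^i$ projective, possibly of infinite dimension. It splits, so $R(\nu)\otimes M$ is projective.

The quantum dimension of $R(\nu)$ is the value at $q=\e$ of $\prod_{\alpha>0}[(\nu+\delta,\alpha)]_q/[(\delta,\alpha)]_q$. Since $\ell$ divides $(\nu,\alpha)$, the numerator and denominator of each factor vanish to the same order at $\e$. So this value is not zero, and $\C$ is a summand of $R(\nu)^*\otimes R(\nu)$. Hence $M$ is projective.
\end{proof}

\subsection{The multiplicities}

\begin{proof}[Proof of Theorem B]
By Theorem A, $M$ is projective. So $E\mapsto\C\otimes_\uu(E\otimes M)$ is an exact functor on $\uu$-modules. Let $\phi(E)$ be the dimension of its value. Our aim is to show that $\phi(E)$ is proportional to $\dim E$.

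\emph{Step 1: a quasi-polynomial.} By Lemma \ref{diff} the multiplication $\prod Y_j\to H$ is smooth at $\x$. Choose a slice in an \'etale neighborhood of $\x$. We get an affine variety $S$, a point $s$, maps $x_j:S\to Y_j$, and families $\V_j$ over them with fibers $V_j$ at $s$. Writing $p_j=x_1\cdots x_j$ and $p_0=1$, we may arrange that $p_k$ is \'etale with $p_k^{-1}(1)=\{s\}$. Put
\[
\F=\R\otimes\V_1\otimes\dots\otimes\V_k,\qquad f(\nu)=\eu(\F(\nu)).
\]
Here $\R$ acts on the first factor and $U$ acts by the coproduct, so $\F$ is a graded $\A$-module over $p_k$. Decomposing $[\F]$ into its $t$-components gives
\[
f(\nu)=\sum_tt(\nu)f_t(\nu),\qquad t(\nu)f_t(\nu)=\eu(e^\nu[\F]_t),
\]
where the $f_t$ are polynomials of degree at most $N$. By \eqref{tor} and the exactness noted above, $f(\nu)=\sum_j(-1)^j\phi(H^j(\B,\R_\nu))$. In particular $f(\nu)=\phi(R(\nu))$ when $\R_\nu$ has no higher cohomology.

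\emph{Step 2: $f_t=0$ if $t$ is adapted to a proper subset $J$.} Tensoring on the right with $\V_j$ is an exact functor from graded $\A$-modules over $p_{j-1}$ to those over $p_j$. It commutes with shifts and does not enlarge supports. Start from $\R\otimes\mathcal O_S$, and apply Theorem \ref{loc} after tensoring with each $\V_j$. We find that $[\F]_t$ comes from $K(p_k,\Theta)$, where
\[
\Theta=\Sigma_J(p_1)\cap\dots\cap\Sigma_J(p_k).
\]

Let $\omega$ be the fundamental weight of a simple root outside $J$. It defines a character of every $P_J(B)$. For $h\in P_J(B)$, the value $\omega(h)$ equals $\omega(a)$ for some $a\in T$ conjugate to the semisimple part of $h$. At a point $(s',B)$ of $\Theta$, all the elements $g_j=\rho(p_j(s'))$ lie in $P_J(B)$. By \eqref{conj}, $g_{j-1}^{-1}g_j$ belongs to a fixed conjugacy class, so $\omega(g_{j-1}^{-1}g_j)$ belongs to a fixed finite set. Hence $\omega(g_k)$ belongs to a finite set $\Xi$ independent of the point. The non-zero invariant function
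\[
c(a)=\prod_{w\in W}\prod_{\zeta\in\Xi}(\omega(wa)-\zeta)\qquad(a\in T)
\]
therefore vanishes at $g_k$. By Theorem \ref{van}, $\eu$ is zero on $K(p_k,\Theta)$. So $f_t=0$.

\emph{Step 3: Weyl symmetry.} The Grothendieck group of finite dimensional $\dot U$-modules with weights in $Q$ is $\mathbb Z[Q]^W$. Extend $\nu\mapsto[R(\nu)]$ to all of $Q$ by Weyl's formula, and let $\tilde f(\nu)$ be the value of $\phi$ on this class. Then
\[
\tilde f(w(\nu+\delta)-\delta)=\det(w)\tilde f(\nu).
\]
Frobenius pull-backs of representations $E$ of the adjoint group are trivial over $\uu$. So $\tilde f$, as a functional on $\C[Q]$, kills the ideal generated by the elements $\sum_\gamma(\dim E_\gamma)e^{\ell\gamma}-\dim E$. The zero set of this ideal is $\{t:t^\ell=1\}$. Hence $\tilde f$, like $f$, is polynomial on each coset of $\ell Q$. For $\mu$ dominant and regular, the two agree at $\nu+m\ell\mu$ for all large $m$, by Serre's vanishing theorem. So $f=\tilde f$.

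It follows that the set of $t$ with $f_t\ne0$ is $W$-stable. By Step 2 and Lemma \ref{good} it contains no $t\neq1$. So $f$ is a polynomial of degree at most $N$, anti-invariant in $\nu+\delta$. It is therefore a multiple of Weyl's dimension polynomial.

\emph{Step 4: conclusion.} We have found a constant $m$ with $\phi(E)=m\dim E$ for all finite dimensional $\dot U$-modules $E$ with weights in $Q$. Every irreducible $\uu$-module has a highest weight in $Q/\ell Q$, which has a dominant representative. By Lusztig's tensor product theorem \cite{Lu2}, the irreducible $\dot U$-module with that highest weight restricts to a multiple of the given module. So $\phi(E)=m\dim E$ for all $\uu$-modules. Since $\phi(E)=\dim\Hom_\uu(E\otimes M,\C)$, duality gives $\dim\Hom_\uu(M,L)=m\dim L$ for every irreducible $L$. Taking $L=\C$ shows that $m$ is an integer. Thus $M\simeq\uu^{\oplus m}$, and $m=\ell^{-\dim\g}\dim M$.
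\end{proof}

\begin{corollary}\label{limit}
Let $\ell$ be good, and suppose that $\z(\x)$ contains no non-zero nilpotent element. Suppose also that $\x$ is a limit of tuples $\x'\in Y_1\times\dots\times Y_k$ with the same product and with $\z(\x')=0$. Then \eqref{main} holds.
\end{corollary}

\begin{proof}
We may assume the $V_j$ irreducible and extend them along their leaves. Their product is projective by Theorem A, hence rigid. So it is isomorphic to the product at a nearby $\x'$, where Theorem B applies.
\end{proof}

\subsection{Representations of maximal dimension}
The algebra $U^0$ acts semisimply on a $U_z$-module $L$, through $\ell^n$ possible characters $\lambda$. Write $L_\lambda$ for the weight spaces.

\begin{lemma}\label{weights}
If $\rho(z)$ is not central and $L$ is an irreducible $U_z$-module, then $\dim L_\lambda=\ell^{-n}\dim L$ for each of these characters.
\end{lemma}

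\begin{proof}
Suppose that $E_i^\ell$ vanishes on the leaf $Y$ through $z$. Then so does $\{E_i^\ell,F_i^\ell\}$, and $K_{\alpha_i}^\ell$ is constant on $Y$. The form $d\log K_{\alpha_i}^\ell$ is $\xi^R$ for some $\xi\ne0$. This $\xi$ then acts trivially on the class of $\rho(z)$. As $\g$ is simple, the class is central, contrary to our assumption.

So $Y$ contains a point where all $E_i^\ell$ are non-zero. Move $L$ there by parallel transport; the weight multiplicities are constant along the way. At that point each $E_i$ is invertible and translates weights by $\alpha_i$. These translations generate a group which is transitive on the $\ell^n$ characters, since $(\alpha_i,\alpha_i)/2$ is prime to $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Formula \eqref{main} implies projectivity. Conversely, assume that $V\otimes V'$ is projective, and put $z=xy$. Let $\pi:\Spec Z\to H$ be the projection, and write $V_\eta$ for the irreducible module at an Azumaya point $\eta$. The scheme
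\[
X_z=\{(\eta,\eta'):\pi(\eta)\pi(\eta')=z\}
\]
is finite and flat over $H$ through $\pi(\eta)$. Where $\eta$ and $\eta'$ are both Azumaya points, the $V_\eta\otimes V_{\eta'}$ form, \'etale locally, a family of $U_z$-modules.

Let $H'$ be the dense open set of $x'\in H$ such that $\rho(x')$ and $\rho(x'^{-1}z)$ are regular semisimple. Its preimage in $X_z$ is dense. By rigidity, $V\otimes V'\simeq V_\eta\otimes V_{\eta'}$ for some point of this preimage. Over $H'$ the module $V_\eta$ is projective by (c), so all these products are projective and their isomorphism class is locally constant. Every irreducible component of the preimage maps onto $H'$. Hence we may assume that $\pi(\eta)$ is any prescribed point of $H'$.

For each $a\in T$ there is a factorization $z=x'y'$ with $x'_+=a$ and $y'_-\in T$. For generic $a$ we have $x'\in H'$; we use such a point. The $E^\ell_\alpha$ vanish at $y'$, so $V_{\eta'}$ is a quotient of a module induced from a character $\lambda'$ of $U_{y'}^\ge$. Both have dimension $\ell^N$, so they are equal. In the same way $V_\eta$ is induced from a character of the opposite Borel subalgebra. Its restriction to $U_{x'}^\ge$ is therefore induced from a character of $U^0$. By Frobenius reciprocity and duality there is a character $\lambda$ such that
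\[
\Hom_U(V_\eta\otimes V_{\eta'},L)=\Hom_{U^\ge}(V_\eta\otimes\lambda',L)=L_\lambda
\]
for all $U_z$-modules $L$. Now apply Lemma \ref{weights}.
\end{proof}

\subsection{The hypotheses}\label{open}
Let $V$ be an irreducible $U_x$-module with $\rho(x)$ regular semisimple. Then $V^*\otimes V$ is projective, and the centralizer of $(x^{-1},x)$ is a Cartan subalgebra. The multiplicity of $\mathsf P(\C)$ in $V^*\otimes V$ is 1, while \eqref{main} would give $\ell^{-n}$. So the hypothesis of Theorem B cannot be weakened to that of Theorem A, and central classes cannot be allowed in Theorem C.

Two questions remain. The first is the converse of Theorem A: if $\z(\x)$ contains a non-zero nilpotent element, is some product $V_1\otimes\dots\otimes V_k$ not projective? The second concerns bad $\ell$ in types $F_4,E_6,E_7,E_8$. Goodness was used only in Lemma \ref{good}. Without it, the proof of Theorem B shows that $f_t=0$ unless the roots on which $t$ is trivial have rank $n$. We do not know whether these remaining terms can be non-zero for $t\ne1$.

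\end{document}
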